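\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}

\title[A Poisson equation for a Monge--Amp\`ere metric]{A Poisson equation
for the Monge--Amp\`ere metric on the boundary of the 3-simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jonsson, McCleerey, Patram and Scott
that the Monge--Amp\`ere metric on the boundary of the 3-simplex has
Gross--Wilson asymptotics at its six singular points. The conformal factor is
the density of a projection of the transport plan, and we compute that its
Laplacian is a point mass. No regularity theory for the Monge--Amp\`ere
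equation is used.
\end{abstract}

\maketitle

\section{Introduction}

The Strominger--Yau--Zaslow picture of mirror symmetry \cite{SYZ96} suggests
that maximally degenerating Ricci-flat K3 surfaces collapse to a 2-sphere.
Outside finitely many points, the limit should carry an affine structure and a
metric which is locally the Hessian of a solution to the real Monge--Amp\`ere
equation. Gross and Wilson \cite{GW00} obtained such limits from elliptic K3
surfaces with 24 nodal fibres, and Loftin \cite{Lof05} constructed many more
metrics on $S^2$ with the same logarithmic singularities.

One can also prescribe the affine structure and then solve for the metric.
Following work of Li \cite{Li22}, Hultgren, Jonsson, Mazzon and McCleerey
\cite{HJMM22} did this on the boundary $B$ of a simplex. For the 3-simplex,
the solution $\psi$ of their tropical Monge--Amp\`ere equation defines a
Hessian metric $g$ on the complement of the six edge midpoints. Its
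singularities were determined by Jonsson, McCleerey, Patram and Scott.

\begin{thm}[\cite{JMPS23}]\label{ThmA}
Near each of the six singular points there is a complex coordinate $z$,
centered at that point, in which
\[
g=(-\log|z|+O(1))\,|dz|^2 .
\]
More precisely, $z$ is a homeomorphism onto a neighborhood of $0\in\C$ and a
diffeomorphism away from the singular point, and the $O(1)$ term is harmonic
across $0$.
\end{thm}

The proof in \cite{JMPS23} begins with a reduction to a planar transport
problem with nonconvex target. Interior and boundary regularity theorems
\cite{Caf92,Caf96,SY20} then yield a continuous isothermal coordinate, and a
special K\"ahler structure is used to show that the conformal factor is
harmonic. B\^ocher's theorem gives a logarithmic term, and a global
topological argument shows that its coefficient is nonzero. The related
regularity results of \cite{AH23,AHJMM25}, valid in all dimensions, also rest
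on Caffarelli's theory.

We replace these steps by one computation with distributions. Near a singular
point, the equation describes a transport plan between points $(x,y)$ and
$(u,v)$ for the pairing $xu+yv+2|xv|$. Let $W$ be the image of the plan in the
$(x,v)$-plane. A partial Legendre transform produces functions $F$ and $G$
with $F+G=-2|xv|$, and the conditions on the two marginals of the plan become
$F_{vv}=W$ and $G_{xx}=W$. Hence
\[
\Delta W=\p_x^2\p_v^2(F+G)=-8\,\delta_0 .
\]
Since $g$ turns out to be $2W(dx^2+dv^2)$, Weyl's lemma gives the smoothness,
the logarithm and its coefficient together. From \cite{HJMM22} we need only the
definitions and the existence of a symmetric solution. The second theorem of
\cite{JMPS23} follows at once.

\begin{thm}[\cite{JMPS23}]\label{ThmB}
The function $\psi$ fails to be $C^{1,1}$ near each singular point, even after
restriction to either adjacent face.
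\end{thm}

Several ingredients come from earlier work. Up to sign, $x+iv$ is the
coordinate found in \cite{JMPS23}. The use of rearrangements in
Lemma~\ref{lem:partners} follows \cite[Lemmas~2.1 and~4.1]{HJMM22}, and the
convexity in Lemma~\ref{lem:convex} is a form of
\cite[Proposition~3.26]{Li22}; we prove what we need of both. It is classical
that the partial Legendre transform turns $\det D^2\vp=1$ into Laplace's
equation; see \cite{Liu20} for its history and \cite{MR24,RS26} for
applications to optimal transport. The joint law of one source coordinate and
one target coordinate was used as the unknown in planar transport by Shen and
Zheng \cite{SZ08}. Our contribution is to apply these devices to the weak
solution on a full neighborhood of the singular point, where the term $2|xv|$
supplies the point mass.

Section~\ref{sec:setup} recalls the equation and writes it in coordinates.
Section~\ref{sec:poisson} derives the Poisson equation for $W$, and
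Section~\ref{sec:metric} deduces both theorems.

\section{The Tropical Monge--Amp\`ere Equation near an Edge}\label{sec:setup}

\subsection{The Equation and the Metric}

We recall the setting of \cite{HJMM22}. Let $A$ and $B$ be the boundaries of
two polar 3-simplices, with vertices $m_0,\dots,m_3$ and $n_0,\dots,n_3$
satisfying $\langle m_i,n_j\rangle=1-4\delta_{ij}$. Write their points as
$m=\sum\alpha_im_i$ and $n=\sum\beta_in_i$, where
$\sum\alpha_i=\sum\beta_i=1$ and $\min\alpha_i=\min\beta_i=0$. Then
\begin{equation}\label{eq:pairing}
\langle m,n\rangle=1-4\sum_i\alpha_i\beta_i .
\end{equation}
Let $\mu$ and $\nu$ be the Lebesgue measures on $A$ and $B$, normalized so
that each face has mass one.

The solution $\psi\colon B\to\R$ and its $c$-transform $\psi^c\colon A\to\R$
are continuous, are invariant under permutations of the indices, and satisfy
\[
\psi(n)=\max_{m\in A}\big(\langle m,n\rangle-\psi^c(m)\big),\qquad
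\psi^c(m)=\max_{n\in B}\big(\langle m,n\rangle-\psi(n)\big).
\]
Call $m$ and $n$ \emph{partners} if $\psi^c(m)+\psi(n)=\langle m,n\rangle$,
and let $\Gamma\subset A\times B$ be the set of such pairs. Every point has a
partner. The tropical Monge--Amp\`ere equation says that the map sending $m$
to its partner, which is single-valued almost everywhere, pushes $\mu$ forward
to $\nu$. Lifting $\mu$ to the graph of this map, we get the \emph{transport
plan}: a measure $\gamma$ on $\Gamma$ with marginals $\mu$ and $\nu$.

The complement of the edge midpoints in $B$ is covered by two kinds of affine
charts, and $g$ is the Hessian of the local potential in each.
\begin{itemize}
\item Each open face has its usual affine structure and the potential $\psi$.
\item On $T_i^\circ=\{\beta_i>\beta_j\text{ for all }j\ne i\}$, the affine
functions are spanned by the constants and the differences $\beta_j-\beta_k$
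with $j,k\neq i$. The potential is $\psi-m_j=\psi-1+4\beta_j$, for any
$j\ne i$.
\end{itemize}

\subsection{Coordinates and Symmetries}

By symmetry, it is enough to study the singular point
$n_{01}=\frac12(n_0+n_1)$. Let $Q=\{\beta_2\beta_3=0\}\subset B$ be the union
of the two faces containing it, and let $P=\{\alpha_0\alpha_1=0\}\subset A$.
The functions
\[
(x,y)=(\beta_2-\beta_3,\ \beta_0-\beta_1),\qquad
(u,v)=(\alpha_3-\alpha_2,\ \alpha_1-\alpha_0)
\]
identify $Q$ and $P$ with the squares $|x|+|y|\le1$ and $|u|+|v|\le1$. The
point $n_{01}$ becomes the origin, and $\nu$ and $\mu$ become $dx\,dy$ and
$du\,dv$. On $P\times Q$ we have $\beta_2+\beta_3=|x|$ and
$\alpha_0+\alpha_1=|v|$, so
\[
2(\alpha_0\beta_0+\alpha_1\beta_1)=|v|(1-|x|)-yv,\qquad
2(\alpha_2\beta_2+\alpha_3\beta_3)=|x|(1-|v|)-xu .
\]
Thus \eqref{eq:pairing} reads
\begin{equation}\label{eq:cost}
\langle m,n\rangle=1-2|x|-2|v|+2\big(xu+yv+2|xv|\big)
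\quad\text{on }P\times Q .
\end{equation}
Set $I=(-\frac13,\frac13)$ and $\Gamma_0=\Gamma\cap(P\times Q)$.

\begin{lem}\label{lem:partners}
Let $x\in I$.
\begin{enumerate}
\item[(a)] Every partner of a point $(x,y)\in Q$ lies in $P$.
\item[(b)] The point $(x,\pm(1-|x|))\in Q$ has a partner with
$\pm v\ge\frac13$.
\end{enumerate}
The same holds with the roles of $(Q,x,y)$ and $(P,v,u)$ exchanged.
\end{lem}

\begin{proof}
Let $m$ be a partner of $n$. As $\psi^c$ is symmetric, $\alpha$ minimizes
$\sum\alpha_i\beta_i$ among its permutations, and every minimizing permutation
is again a partner. Hence $\beta_i>\beta_j$ implies $\alpha_i\le\alpha_j$, and
by the rearrangement inequality any permutation of $\alpha$ ordered oppositely
to $\beta$ is a partner of $n$.

(a) Since $\beta_0+\beta_1>\frac23$, some $i\in\{0,1\}$ has
$\beta_i>\frac13>\beta_2,\beta_3$. Then $\alpha_i\le\alpha_2,\alpha_3$, so
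$\min(\alpha_0,\alpha_1)=0$.

(b) Using the transpositions $(01)$ and $(23)$, we may assume that the sign is
$+$ and that $x\ge0$. Then $\beta=(1-x,0,x,0)$ has a partner with
$0=\alpha_0\le\alpha_2\le\alpha_3\le\alpha_1$, and so $v=\alpha_1\ge\frac13$.

For the last assertion, exchange $\beta_i$ with $\alpha_{3-i}$ and $\psi$ with
$\psi^c$.
\end{proof}

\section{The Partial Legendre Transform and the Poisson Equation}
\label{sec:poisson}

Put $\chi=\frac12\psi^c+|v|$ on $P$, and define
\begin{equation}\label{eq:phi}
\vp(x,y)=\max_{(u,v)\in P}\big(xu+yv+2|xv|-\chi(u,v)\big),
\qquad (x,y)\in\R^2 .
\end{equation}
By \eqref{eq:cost}, if $(x,y)\in Q$ has a partner in $P$, then the maximum is
attained at that partner. Lemma~\ref{lem:partners}(a) therefore gives
\begin{equation}\label{eq:phipsi}
2\vp=\psi-1+2|x|=\psi-\tfrac12(m_2+m_3)\quad\text{on }Q\cap\{x\in I\}.
\end{equation}
For $x\in\R$ and $|v|\le1$, set
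\[
F(x,v)=\sup_{y\in\R}\big(yv-\vp(x,y)\big),\qquad G(x,v)=-F(x,v)-2|xv| .
\]
For all $(x,y)\in\R^2$ and $(u,v)\in P$, these definitions give
\begin{equation}\label{eq:sandwich}
yv-\vp(x,y)\ \le\ F(x,v)\ \le\ \chi(u,v)-xu-2|xv| ,
\end{equation}
with equality throughout on $\Gamma_0$. In particular, $F$ is finite. It is
convex in $v$ and, like $\vp$, it is 2-Lipschitz in $x$, so it is continuous
on the square $D=I\times I$. It is also even in $v$, because $\chi$ is even in
$v$ and hence $\vp$ is even in $y$.

\begin{lem}\label{lem:convex}
The function $G$ is convex in $x$. At each point of $\Gamma_0$, the number $y$
is a subgradient of $F(x,\cdot)$ at $v$, and $u$ is a subgradient of
$G(\cdot,v)$ at $x$.
\end{lem}

\begin{proof}
For the first claim we may assume $v\ge0$. Substituting $y=Y-2|x|$ gives
$G(x,v)=\inf_{Y}\big(\vp(x,Y-2|x|)-Yv\big)$, where
\[
\vp(x,Y-2|x|)=\max_{(u',v')\in P}\big(xu'+Yv'+2|x|(|v'|-v')-\chi(u',v')\big).
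\]
This is jointly convex in $(x,Y)$, since $|v'|-v'\ge0$. The infimum over $Y$
is therefore convex in $x$.

By \eqref{eq:sandwich}, $F(x,v)\ge yv-\vp(x,y)$ and $G(x,v)\ge xu-\chi(u,v)$,
with equality on $\Gamma_0$. These are the required supporting lines.
\end{proof}

Let $W$ be the image of $\gamma|_{\Gamma_0}$ under the map $(x,v)$, restricted
to $D$. The next proposition is the only place where the Monge--Amp\`ere
equation is used.

\begin{prop}\label{prop:marginals}
As distributions on $D$, we have $F_{vv}=W=G_{xx}$.
\end{prop}

\begin{proof}
Write $F_v$ for the right derivative of $F$ in $v$. Subgradients of a convex
function are monotone, so Lemmas~\ref{lem:partners} and~\ref{lem:convex} give
\begin{equation}\label{eq:inside}
|F_v(x,t)|\le1-|x|\quad\text{for }x,t\in I .
\end{equation}
Fix $s<t$ in $I$. For the same reason, at any point of $\Gamma_0$ with
$x\in I$,
\[
F_v(x,s)<y<F_v(x,t)\ \Longrightarrow\ s<v\le t\ \Longrightarrow\
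F_v(x,s)\le y\le F_v(x,t).
\]
By Lemma~\ref{lem:partners}(a), the restriction of $\gamma$ to
$\Gamma_0\cap\{x\in I\}$ has marginal $dx\,dy$ on $Q\cap\{x\in I\}$. By
\eqref{eq:inside}, the region between the graphs of $F_v(\cdot,s)$ and
$F_v(\cdot,t)$ lies in this set, and the graphs themselves have area zero.
Hence, for every Borel set $E\subset I$,
\[
W\big(E\times(s,t]\big)=\int_E\big(F_v(x,t)-F_v(x,s)\big)\,dx .
\]
The right side is the mass of $E\times(s,t]$ for the measure $F_{vv}$, so
$W=F_{vv}$. Exchanging $(F,Q,x,y)$ with $(G,P,v,u)$ in this argument gives
$W=G_{xx}$.
\end{proof}

\begin{cor}\label{cor:poisson}
The function $F$ is harmonic on $D\cap\{x\ne0\}$, and $G$ is harmonic on
$D\cap\{v\ne0\}$. With $w=x+iv$, the measure $W$ has the density
\begin{equation}\label{eq:W}
W=-\tfrac4\pi\log|w|+h(w),
\end{equation}
where $h$ is harmonic on $D$. Moreover, $W>0$ on $D\setminus\{0\}$.
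\end{cor}

\begin{proof}
Since $F+G=-2|x||v|$, Proposition~\ref{prop:marginals} gives
\[
\Delta F=(F+G)_{xx}=-4|v|\,\delta(x),\qquad
\Delta G=(F+G)_{vv}=-4|x|\,\delta(v),
\]
and therefore $\Delta W=(\Delta F)_{vv}=-8\,\delta_0$. As
$\Delta\log|w|=2\pi\delta_0$, everything but the positivity follows from
Weyl's lemma, which says that a distribution with zero Laplacian is a smooth
harmonic function. Finally, $W$ is nonnegative, harmonic and not identically
zero on the connected set $D\setminus\{0\}$, so it is positive there.
\end{proof}

\section{The Isothermal Coordinate}\label{sec:metric}

It remains to undo the partial Legendre transform.

\begin{prop}\label{prop:metric}
The map $\Phi(x,v)=(x,F_v(x,v))$ is a homeomorphism from $D$ onto a
neighborhood of $n_{01}=\Phi(0)$ in $B$. Away from $0$ it is a diffeomorphism,
and
\[
\Phi^*g=2W\,|dw|^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:W} and dominated convergence, $\eta(x,v)=\int_0^vW(x,t)\,dt$ is
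continuous on $D$. As $F$ is even in $v$, we have
$F(x,v)=F(x,0)+\int_0^v\eta(x,t)\,dt$ for $x\neq0$, and then for $x=0$ by
continuity. So $F_v=\eta$ is continuous, is strictly increasing in $v$, and has
the sign of $v$. Thus $\Phi$ is a continuous injection fixing the origin, hence
a homeomorphism onto an open subset of $\R^2$. This subset lies in $Q$ by
\eqref{eq:inside}.

We now regard $y=F_v$ and $\vp$ as functions on $D$. Since $\vp$ is convex in
$y$, Legendre duality gives $\vp=vF_v-F$. Cover $D\setminus\{0\}$ by four
half-squares, and define $H$ and $Y$ on them by
\[
(H,Y)=(F,\,y)\ \text{ on }\{\pm x>0\},\qquad
(H,Y)=(-G,\,y\pm2|x|)\ \text{ on }\{\pm v>0\}.
\]
The map $\Phi$ sends $\{\pm x>0\}$ into an open face. It sends $\{v>0\}$ into
$T_0^\circ$, since there $\beta_0>\beta_1$ and
$\beta_0>\frac13>\beta_2,\beta_3$; on this piece
$Y=1+(\beta_2-\beta_1)+(\beta_3-\beta_1)$. The piece $\{v<0\}$ is symmetric and
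is sent into $T_1^\circ$. So in all four cases $(x,Y)$ are affine coordinates
and, by \eqref{eq:phipsi}, $2\vp$ is a potential for $g$. Moreover, in each
case
\[
\Delta H=0,\qquad H_{vv}=W>0,\qquad Y=H_v,\qquad \vp=vH_v-H .
\]
It follows that $(x,v)\mapsto(x,Y)$ is smooth with positive Jacobian, and that
$d\vp=-H_x\,dx+v\,dY$. The Hessian of $\vp$ in the coordinates $(x,Y)$ is
therefore
\[
-dH_x\,dx+dv\,dY=-H_{xx}\,dx^2+H_{vv}\,dv^2=W(dx^2+dv^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Take $z=\sqrt{8/\pi}\;w\circ\Phi^{-1}$. By Proposition~\ref{prop:metric} and
\eqref{eq:W},
\[
g=\tfrac\pi4W\,|dz|^2
=\big(-\log|z|+\tfrac12\log\tfrac8\pi+\tfrac\pi4h\big)\,|dz|^2 ,
\]
and $h$ is harmonic across the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Use the affine coordinates $(x,y)$ on either open face of $Q$. Near $n_{01}$
we have $g\ge2W\,dx^2$, so $\psi_{xx}\ge2W$. By \eqref{eq:W} and the continuity
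of $\Phi^{-1}$, this tends to infinity at $n_{01}$.
\end{proof}

\end{document}
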